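# A SHORT PROOF OF ADAPTIVITY FOR WAVELET MEDIAN REGRESSION

Claude

*Autonomous unpublished manuscript*

Brown, Cai and Zhou (2008) showed that block thresholding of binned medians adapts to a wide range of Besov balls, uniformly over a class of error densities that need not have a mean. Their proof rests on a quantile coupling of the sample median with a normal variable. We give a short proof that uses no coupling and no moderate deviation theory. The estimator, the error class, the range of Besov indices and the rates are unchanged. The main observation is that, up to a constant and a negligible remainder, a sample median is sub-Gaussian with nearly its true variance. The argument covers even and unequal bin sizes and the estimated noise level directly. The pointwise rate over Hölder balls follows from the same estimates.

*Key words and phrases.* Adaptivity, block thresholding, robust estimation, sample median, sub-Gaussian variable, wavelets.

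## 1. Introduction

Suppose that

$$Y_i=f(i/n)+\xi_i,\qquad i=1,\dots,n,\tag{1}$$

where the errors are i.i.d. with median zero and an unknown density $h$, whose tails may be very heavy. Brown, Cai and Zhou (2008), hereafter BCZ, estimate $f$ by taking medians in about $n^{3/4}$ bins, applying the block James–Stein rule of Cai (1999) to their wavelet coefficients, and subtracting an estimate of the bias of a median. Their main result, Theorem 3 of that paper, bounds the integrated squared error over Besov balls, uniformly in $h$.

BCZ derive a moderate deviation expansion for the median, convert it into a quantile coupling, and then carry moments of all orders of the coupling error through the wavelet transform and the thresholding rule. Cai and Zhou (2009) sharpen the coupling for symmetric errors and develop it into an asymptotic equivalence theory. Earlier, Averkamp and Houdré (2005) analysed a median filter of fixed width followed by soft thresholding, for symmetric errors and nonadaptive thresholds. We know of no earlier proof of the BCZ theorem that avoids the coupling.

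The present proof starts from the fact that thresholding needs only an upper bound on the noise in each block. After truncation, a median is an increasing Lipschitz function of a symmetric beta variable. Chebyshev's association inequality then bounds its moment generating function, with an almost sharp constant. A deterministic inequality for the thresholding rule shows that the approximation errors enter the risk only through their $L^2$ norm.

The tools are known individually. The moment comparison for the symmetric beta law is in Marchal and Arbel (2017). The association step is a case of the fact that the dispersive order implies the convex order of the centered variables [Shaked and Shanthikumar (2007), Section 3.B]. The Gaussian linearization of a squared norm is taken from Hsu, Kakade and Zhang (2012). From BCZ we keep the leave-one-out identity for an even median and the Taylor expansion of the bias. Our Lemma 1 is a pathwise variant of their Lemma 2, and Averkamp and Houdré (2005) discard their filtering error in a similar way. The final summation over blocks is that of Cai (1999). All these steps are proved below. Only textbook facts about wavelet bases and uniform order statistics are quoted.

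Section 2 states the results on medians, Section 3 defines the estimator, and Section 4 gives the risk bounds. Section 5 compares the two proofs, and Section 6 contains the details. Theorems 3 and 4 are numbered as in BCZ.

## 2. A sub-Gaussian decomposition for the median

Fix $0<\epsilon_1<1$ and $\epsilon_2,\epsilon_3,\epsilon_4>0$. The error classes of BCZ are

$$\mathcal H_0=\Big\{h:\int_{-\infty}^0h=\tfrac12,\ \ \epsilon_1\le h(0)\le\tfrac1{\epsilon_1},\ \ |h(x)-h(0)|\le\tfrac{|x|}{\epsilon_1}\text{ for }|x|<\epsilon_2\Big\},$$

$$\mathcal H=\Big\{h\in\mathcal H_0:\ |h'''(x)|\le\epsilon_4\text{ for }|x|\le\epsilon_3,\ \ \int|x|^{\epsilon_3}h(x)\,dx<\epsilon_4\Big\}.$$

Put $a=1/(2h(0))$, and write $\|\xi\|_{l,P}=(E|\xi|^l)^{1/l}$. The median of an even sample is the average of its two middle values.

**THEOREM 1.** *There are constants $m_0$ and $C$, depending only on $\epsilon_1,\dots,\epsilon_4$, and for each $h\in\mathcal H$ a number $\beta$, with the following property. Let $m\ge m_0$ be real, let $N$ be an integer with $|N-m|\le1$, and put $\sigma^2=a^2/m$. Then*

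$$\operatorname{median}(\xi_1,\dots,\xi_N)=\beta/m+w+\zeta,\tag{2}$$

*where $w$ and $\zeta$ are functions of $\xi_1,\dots,\xi_N$ satisfying*

(i) $Ew=0$ *and* $Ee^{tw}\le\exp(1.05\,\sigma^2t^2/2)$ *for all real* $t$;

(ii) $\big|\|w\|_{2,P}-\sigma\big|\le C/m$;

(iii) $\|\zeta\|_{4,P}\le Cm^{-2}$.

Part (i) implies $\|w\|_{4,P}\le C\sigma$. Parts (i) and (ii) together ensure that a threshold based on the empirical variance is large enough to control the tails.

The coupling inequality of BCZ (their Theorems 1 and 2) is not used anywhere in this paper. We record it because it too has a short proof, through an inequality of Wallace (1959).

**THEOREM 2.** *Let $h\in\mathcal H_0$, let $N$ be odd, and let $Z$ be standard normal. There is a function $\eta$ of $Z$, distributed as $\operatorname{median}(\xi_1,\dots,\xi_N)$, such that*

$$\big|\sqrt{4N}\,h(0)\,\eta-Z\big|\le C\big(N^{-1/2}+N^{1/2}\eta^2\big)\qquad\text{when }|\eta|\le\varepsilon.$$

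*Here $C,\varepsilon>0$ depend only on $\epsilon_1$ and $\epsilon_2$.*

## 3. The wavelet median procedure

**3.1. Wavelets.** Let $\phi,\psi$ be compactly supported orthonormal father and mother wavelets with $\int\phi=1$. Assume they are $r$-regular for some $r\ge1$: both have $r$ continuous derivatives, and $\psi$ has $r$ vanishing moments. We use the periodized basis $\{\phi_{j_0,k}\}\cup\{\psi_{j,k}:j\ge j_0\}$ of $L^2[0,1]$, with $j_0$ fixed, and regard functions on $[0,1]$ as periodic. The norm of $L^2[0,1]$ is $\|\cdot\|_2$. For vectors, $|\cdot|_p$ is the $\ell^p$ norm and $|\cdot|=|\cdot|_2$.

Let $T=2^J$. For $u\in\mathbb R^T$, extended periodically, define

$$\Pi u(x)=\sum_{k\in\mathbb Z}u_k\,\phi(Tx-k).$$

We use two standard facts [Daubechies (1992)]. First, $\sum_k\phi(x-k)=1$. Second, $\Pi u$ has no wavelet coefficients at levels $j\ge J$, and its remaining coefficients form the vector $T^{-1/2}Wu$, where $W$ is the orthogonal matrix of the discrete wavelet transform.

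**3.2. The estimator.** Take $J=\lfloor\log_2n^{3/4}\rfloor$ and $m=n/T$, which need not be an integer. For $1\le k\le T$, the $k$th bin consists of the $Y_i$ with $(k-1)m<i\le km$. Let $X_k$ be its median, and let $X_k^*$ be the median of its first $\lfloor m/2\rfloor$ members. Set

$$\hat b=\frac1T\sum_{k=1}^T(X_k^*-X_k),\qquad S=\frac1T\sum_{k=1}^{T/2}(X_{2k-1}-X_{2k})^2,\qquad \tau=\frac{\lambda LS}{T}.$$

Split each level $j_0\le j<J$ into consecutive blocks $B$ of length $L$, the last one possibly shorter. In the wavelet expansion of $\Pi X$, keep the coefficients of the $\phi_{j_0,k}$ and replace each block of coefficients $y_B$ by $D(y_B)$, where

$$D(y)=\big(1-\tau/|y|^2\big)_+\,y,\qquad D(0)=0.$$

Call the resulting function $\hat g$. The estimator is

$$\hat f_n=\hat g-\hat b.\tag{3}$$

We assume that $\lambda$ is a constant and that, for large $n$,

$$\tfrac12\log n\le L\le\log n,\qquad \lambda L\ge4.4\log n.\tag{4}$$

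**REMARK 1.** Let $\lambda_*=4.50524$. Equations (16)–(18) and (38) of BCZ define the estimator (3) with $\lambda=2\lambda_*$. Condition (4) then holds for both of their block lengths, $\lfloor\log n\rfloor$ and $2^{\lfloor\log_2\log n\rfloor}$. Their statistic (38) equals $8mS$, which estimates $2h^{-2}(0)$ rather than $h^{-2}(0)$. Removing the factor 2 gives $\lambda=\lambda_*$, and (4) still holds with $L=\lfloor\log n\rfloor$.

## 4. Adaptivity and robustness

Let $\tilde\theta$ be the vector of coefficients of $f$ on the $\phi_{j_0,k}$, and let $\theta_j=(\theta_{j,k})_k$ be its wavelet coefficients at level $j$. The Besov ball $B^\alpha_{p,q}(M)$ is defined by

$$|\tilde\theta|_p+\Big(\sum_{j\ge j_0}\big(2^{j(\alpha+1/2-1/p)}|\theta_j|_p\big)^q\Big)^{1/q}\le M,$$

with the usual change for $q=\infty$. We identify $f$ with the sum of its wavelet series, which converges uniformly when $\alpha>1/p$.

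**THEOREM 3.** *Let $1\le p\le\infty$, $0<\alpha\le r$ and*

$$\frac{2\alpha^2-\alpha/3}{1+2\alpha}>\frac1p.\tag{5}$$

*Then there are constants $C$ and $n_0$ such that, for $n\ge n_0$,*

$$\sup_{h\in\mathcal H}\ \sup_{f\in B^\alpha_{p,q}(M)}E\|\hat f_n-f\|_2^2\le
\begin{cases}Cn^{-2\alpha/(1+2\alpha)},&p\ge2,\\[2pt]
Cn^{-2\alpha/(1+2\alpha)}(\log n)^{(2-p)/(p(1+2\alpha))},&1\le p<2.\end{cases}$$

The restriction to large $n$ is implicit in BCZ. It is necessary, since with Cauchy errors and very small bins the risk is infinite.

The same estimates give the pointwise rate over the Hölder–Zygmund ball $B^\alpha_{\infty,\infty}(M)$.

**THEOREM 4.** *Let $1/6<\alpha\le r$. There are constants $C$ and $n_0$ such that, for $n\ge n_0$ and every $t_0\in(0,1)$,*

$$\sup_{h\in\mathcal H}\ \sup_{f\in B^\alpha_{\infty,\infty}(M)}E\big(\hat f_n(t_0)-f(t_0)\big)^2\le C\Big(\frac{\log n}n\Big)^{2\alpha/(1+2\alpha)}.$$

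**REMARK 2.** BCZ state their Theorem 4 for local Hölder classes and prove it for global ones. Our version is also global. Both $\hat b$ and $\tau$ depend on values of $f$ far from $t_0$, and we make no claim under a purely local assumption.

## 5. Further discussion

The coupling of BCZ leaves an error of order $1/m$ in each median. Its mean square is of order $n^{-1/2}$, which exceeds the target risk when $\alpha>1/2$. So this error cannot be discarded in $L^2$, and it has to be followed into every block with moments of all orders.

In (2) the non-Gaussian part of the median stays inside $w$. The remainder has mean square $O(m^{-4})=O(1/n)$, and Parseval's identity disposes of it. This removes the moderate deviation expansion, the coupling and the moment bounds for transformed errors. The bias and the variance of the median come from the same decomposition, and the estimated threshold needs only Chebyshev's inequality.

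BCZ also allow any estimator of $h^{-2}(0)$ satisfying their condition (37), that is, accurate to a negative power of $n$ outside an event of superpolynomially small probability. The proof of Theorem 3 covers this too, for $L=\lfloor\log n\rfloor$. In the notation of Section 6, the resulting threshold satisfies $\tau_0\le\tau\le C\tau_0$ outside an event $A$ of probability $O(1/n)$. One then replaces Jensen's inequality in (14) by $\min(|\theta_B|^2,\tau)\le\min(|\theta_B|^2,C\tau_0)+|\theta_B|^21_A$, which adds $O(1/n)$ to the risk.

## 6. Proofs

We first deduce Theorems 3 and 4 from Theorem 1, and then prove Theorems 1 and 2. Throughout, $n$ is large, and all constants and $o(1)$ terms are uniform in $f$ and $h$.

### 6.1. Preparatory results

The first result is deterministic, so it applies to a threshold that depends on the data.

**LEMMA 1.** *For any $\tau\ge0$ and any vectors with $y=\theta+z+\rho$,*

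$$|D(y)-\theta|^2\le17\big\{\min(|\theta|^2,\tau)+(|z|^2-\tau)_++|\rho|^2\big\}.$$

PROOF. The definition of $D$ gives

$$|D(y)-y|\le\sqrt\tau,\qquad |D(y)|\le2(|y|-\sqrt\tau)_+.\tag{6}$$

Put $e=(|z|-\sqrt\tau)_+$. The first inequality bounds $|D(y)-\theta|$ by $2\sqrt\tau+e+|\rho|$, and the second bounds it by $3|\theta|+2e+2|\rho|$. Hence

$$|D(y)-\theta|\le3\min(|\theta|,\sqrt\tau)+2e+2|\rho|.$$

Apply the Cauchy–Schwarz inequality and $e^2\le(|z|^2-\tau)_+$. □

Now let $f\in B^\alpha_{p,q}(M)$ and assume (5). With $d_0=4\alpha/(3(1+2\alpha))$, condition (5) reads $d_0<\alpha-1/p$. It forces $\alpha>1/6$, so $1/6<d_0<2/3$. Fix $d$ with $d_0<d<\min(\alpha-1/p,2/3)$. Since $T\asymp n^{3/4}$ and $\sigma=a/\sqrt m\asymp T^{-1/6}$,

$$m^{-2}+n^{-1/2}\le CT^{-d},\qquad T^{-d}=o(\sigma),\qquad T^{-d}\log n=o\big(n^{-\alpha/(1+2\alpha)}\big).\tag{7}$$

The level-$j$ part of $f$ is bounded by $C2^{-j(\alpha-1/p)}$, and its derivative by $2^j$ times that quantity. Using $\min(1,2^j|x-x'|)\le2^{jd}|x-x'|^d$ and summing over $j$, we obtain

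$$|f(x)-f(x')|\le C|x-x'|^d.\tag{8}$$

Changing each observation by at most $c$ changes a median by at most $c$. Thus (7), (8) and Theorem 1, applied with $m$ and with $m/2$, give

$$X_k=f(k/T)+\beta/m+w_k+e_k,\qquad X_k^*=f(k/T)+2\beta/m+w_k^*+e_k^*,\tag{9}$$

where $\|e_k\|_{4,P}+\|e_k^*\|_{4,P}\le CT^{-d}$. Variables from different bins are independent. Let $z$ denote the wavelet coefficients of $\Pi w$, where $w=(w_1,\dots,w_T)$, and put

$$\nu^2=1.05\,\sigma^2/T\asymp1/n,\qquad\tau_0=4\nu^2\log n\asymp L/n.$$

**PROPOSITION 1.** *The following statements hold.*

(i) $\Pi X=f+\beta/m+\Pi w+\rho$, *where* $\sup_x\|\rho(x)\|_{4,P}\le CT^{-d}$.

(ii) $E(\hat b-\beta/m)^2\le CT^{-2d}$.

(iii) $E\tau\le C\tau_0$ *and* $P(\tau<\tau_0)\le C/T$.

(iv) *Each coordinate of $z$ has $\|\cdot\|_{4,P}$-norm at most $Cn^{-1/2}$, and for each block $B$,*

$$P(|z_B|^2>\tau_0)\le1/T,\qquad E(|z_B|^2-\tau_0)_+\le C\tau_0/T.$$

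PROOF. (i) By (9) and $\sum_k\phi(Tx-k)=1$,

$$\rho(x)=\sum_k\{f(k/T)-f(x)+e_k\}\,\phi(Tx-k).$$

Only boundedly many terms are nonzero, and they have $|k/T-x|\le C/T$. Now use (8).

(ii) By (9),

$$\hat b-\frac\beta m=\frac1T\sum_k(w_k^*-w_k)+\frac1T\sum_k(e_k^*-e_k).$$

The first average has independent centered terms, so its mean square is at most $C/(mT)=C/n$. The mean square of the second is at most $CT^{-2d}$.

(iii) The variables $\Delta_k=X_{2k-1}-X_{2k}$ are independent. By (7)–(9), $\Delta_k$ differs from $w_{2k-1}-w_{2k}$ by $o(\sigma)$ in $\|\cdot\|_{4,P}$. Theorem 1 therefore gives $E\Delta_k^2=(2+o(1))\sigma^2$ and $E\Delta_k^4\le C\sigma^4$, so that

$$ES=(1+o(1))\sigma^2,\qquad\operatorname{Var}S\le C\sigma^4/T.$$

This bounds $E\tau$. By (4), $\tau<\tau_0$ implies $S<(4.2/4.4)\sigma^2$, and Chebyshev's inequality bounds the probability of this event by $C/T$.

(iv) Since $z=T^{-1/2}Ww$ with $W$ orthogonal, independence and Theorem 1(i) give

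$$Ee^{\langle u,z\rangle}\le e^{\nu^2|u|^2/2}\qquad\text{for all }u\in\mathbb R^T.\tag{10}$$

This implies the bound on the coordinates. Let $t=3/(8\nu^2)$, and let $g$ be a standard normal vector indexed by $B$ and independent of $z$. By (10),

$$Ee^{t|z_B|^2}=Ee^{\sqrt{2t}\,\langle g,z_B\rangle}\le Ee^{3|g|^2/8}\le2^L.$$

Since $t\tau_0=\frac32\log n$ and $\frac32-\log2>\frac34$,

$$Ee^{t(|z_B|^2-\tau_0)}\le n^{\log2-3/2}\le1/T.\tag{11}$$

The last two claims follow from $1_{\{x>0\}}\le e^{tx}$ and $x_+\le e^{tx}/t$. □

### 6.2. Global adaptation: proof of Theorem 3

Use Proposition 1(i) to compute the wavelet coefficients of $\hat g-f-\beta/m$. On the $\phi_{j_0,k}$ they are those of $\Pi w+\rho$. On a block $B$ they are $D(\theta_B+z_B+\rho_B)-\theta_B$, because constants are orthogonal to every $\psi_{j,k}$. At levels $j\ge J$ they are $-\theta_{j,k}=\rho_{j,k}$, because $\Pi X$ and $\Pi w$ have no coefficients there. Parseval's identity, Lemma 1 and Proposition 1(i), (ii), (iv) give

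$$E\|\hat f_n-f\|_2^2\le C\Big\{T^{-2d}+\sum_BE(|z_B|^2-\tau)_++\sum_BE\min(|\theta_B|^2,\tau)\Big\}.\tag{12}$$

There are at most $T$ blocks, and $(|z_B|^2-\tau)_+\le(|z_B|^2-\tau_0)_++\tau_01_{\{\tau<\tau_0\}}$. Hence Proposition 1(iii), (iv) yields

$$\sum_BE(|z_B|^2-\tau)_+\le C\tau_0.\tag{13}$$

Both $T^{-2d}$ and $\tau_0$ are $o(n^{-2\alpha/(1+2\alpha)})$. For the last sum in (12), Jensen's inequality gives

$$E\min(|\theta_B|^2,\tau)\le\min(|\theta_B|^2,E\tau)\le C\min(|\theta_B|^2,L/n).\tag{14}$$

Put $s=\min(p,2)$ and $\gamma=s(\alpha+\frac12)-1>0$. The Besov bound, with Hölder's inequality if $p>2$, gives $|\theta_j|_s^s\le M^s2^{-j\gamma}$. Level $j$ has at most $2^j/L+1$ blocks, and

$$\min(|\theta_B|^2,L/n)\le|\theta_B|^s(L/n)^{1-s/2}\le|\theta_B|_s^s(L/n)^{1-s/2}.$$

Therefore

$$\sum_{B\text{ at level }j}\min(|\theta_B|^2,L/n)\le\min\Big\{\frac{2^j+L}n,\ M^s2^{-j\gamma}\Big(\frac Ln\Big)^{1-s/2}\Big\}.$$

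Let $K=(nL^{2/s-1})^{1/(1+2\alpha)}$, so that $K/n=K^{-\gamma}(L/n)^{1-s/2}$. Use the first bound when $2^j\le K$ and the second otherwise. The sum over all levels is then at most

$$C\,\frac{K+L\log n}n\le Cn^{-2\alpha/(1+2\alpha)}(\log n)^{(2-s)/(s(1+2\alpha))}.$$

Together with (12)–(14), this proves both cases of the theorem. □

### 6.3. Local adaptation: proof of Theorem 4

Condition (5) holds with $p=\infty$, so Proposition 1 applies. We have $|\theta_{j,k}|\le M2^{-j(\alpha+1/2)}$. Since $\int|\psi_{j,k}|\le C2^{-j/2}$, we also have $\|\rho_{j,k}\|_{4,P}\le C2^{-j/2}T^{-d}$. Let $\hat\theta_{j,k}$ denote the thresholded coefficients. We claim that, for $j<J$,

$$2^{j/2}\|\hat\theta_{j,k}-\theta_{j,k}\|_{2,P}\le C\Big\{\min\big(\sqrt{2^j\tau_0},\,2^{-j\alpha}\big)+T^{-d}+\sqrt{2^j\tau_0/T}\Big\}.\tag{15}$$

By (6), $|\hat\theta_{j,k}-\theta_{j,k}|\le\sqrt\tau+|z_{j,k}|+|\rho_{j,k}|$. This gives (15) with the first entry of the minimum.

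For the second entry, let $B$ be the block containing $(j,k)$ and let $c\in[0,1]$ be its shrinkage factor. Then

$$|\hat\theta_{j,k}-\theta_{j,k}|\le|\theta_{j,k}|+|\rho_{j,k}|+c|z_{j,k}|.$$

Consider the event $G=\{|z_B|^2\le\tau_0\le\tau\}$. On $G$, (6) gives $c|y_B|\le2|\theta_B+\rho_B|$, and $c=0$ unless $|y_B|>\sqrt{\tau_0}$. Thus $c\le2|\theta_B+\rho_B|/\sqrt{\tau_0}$ on $G$, and the Cauchy–Schwarz inequality yields

$$\|c\,z_{j,k}1_G\|_{2,P}\le C\sqrt{\frac{L}{n\tau_0}}\ \max_l\|\theta_{j,l}+\rho_{j,l}\|_{4,P}\le C2^{-j/2}(2^{-j\alpha}+T^{-d}).$$

On the complement, Proposition 1(iii), (iv) gives

$$Ez_{j,k}^21_{G^c}\le\tau_0P(G^c)+E(|z_B|^2-\tau_0)_+\le C\tau_0/T.$$

This proves (15).

At each level only boundedly many $\psi_{j,k}(t_0)$ are nonzero, and each is $O(2^{j/2})$. The coarse coefficients, the error in $\hat b$ and the levels $j\ge J$ together contribute $O(T^{-d})$ to the root mean squared error. Summing (15) by Minkowski's inequality, we obtain

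$$\|\hat f_n(t_0)-f(t_0)\|_{2,P}\le C\big\{\tau_0^{\alpha/(1+2\alpha)}+T^{-d}\log n+\sqrt{\tau_0}\big\}.$$

The theorem follows from (7). □

### 6.4. Proofs of Theorems 1 and 2

Let $H$ be the distribution function of $h$, and put $Q(v)=H^{-1}((1+v)/2)$ for $|v|<1$. The variables $U_i=2H(\xi_i)-1$ are uniform on $(-1,1)$, and $\xi_i=Q(U_i)$ almost surely. The median $V$ of $2\kappa+1$ such uniform variables has density $c_\kappa(1-v^2)^\kappa$, where

$$c_\kappa=(2\kappa+1)\binom{2\kappa}{\kappa}2^{-2\kappa-1}\le2\kappa+1.$$

PROOF OF THEOREM 1. If $N$ is odd, let $V_1,\dots,V_N$ all equal the median of the $U_i$. If $N$ is even, let $V_i$ be the median with $U_i$ omitted, so that each of the two middle values occurs $N/2$ times. In both cases

$$\operatorname{median}(\xi_1,\dots,\xi_N)=\frac1N\sum_iQ(V_i).$$

Each $V_i$ has the law of $V$, where $2\kappa+1\in\{N-1,N\}$, and hence $m\le2\kappa+3\le m+3$. The odd moments of $V$ vanish, and the beta integral gives

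$$EV^{2j}=\prod_{i=1}^j\frac{2i-1}{2\kappa+1+2i}\le\frac{(2j-1)!!}{m^j}.\qquad\text{Consequently}\quad Ee^{tV}\le e^{t^2/(2m)}.\tag{16}$$

On a fixed interval around zero, $h\ge h(0)/1.02$, and $h$ and $h'''$ are uniformly bounded. The quadratic Taylor polynomial of $h$ is then bounded on that interval, so its coefficients are bounded, and so are $h'$ and $h''$. Since $Q'=1/(2h\circ Q)$, there is a fixed $\delta\in(0,1)$ such that, on $[-\delta,\delta]$, we have $0<Q'\le1.02a$ and the first four derivatives of $Q$ are uniformly bounded.

Let $\tilde Q$ equal $Q$ on $[-\delta,\delta]$, extended by constants on either side. With $\beta=Q''(0)/2$,

$$\tilde Q(v)=av+\beta v^2+\tfrac16Q'''(0)v^3+O(v^4)\qquad\text{for all }|v|<1.\tag{17}$$

By (16), $E\tilde Q(V)=\beta/m+O(m^{-2})$. Define

$$w=\frac1N\sum_i\{\tilde Q(V_i)-E\tilde Q(V)\},$$

and let (2) define $\zeta$.

(i) Put $F_1=\tilde Q(V)-E\tilde Q(V)$ and $F_2=1.02aV-F_1$. Both are centered, nondecreasing functions of $V$. So $e^{tF_1}$ and $e^{tF_2}$ are monotone in the same direction, and their covariance is nonnegative by Chebyshev's association inequality. Jensen's inequality gives $Ee^{tw}\le Ee^{tF_1}$ and $Ee^{tF_2}\ge1$. Therefore, by (16),

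$$Ee^{tw}\le Ee^{tF_1}\,Ee^{tF_2}\le Ee^{1.02atV}\le\exp(1.05\,\sigma^2t^2/2).$$

(ii) Let $\bar V=N^{-1}\sum_iV_i$, which is the median of the $U_i$. By (16) and (17), $\|w-a\bar V\|_{2,P}\le C/m$. The uniform order statistics satisfy [David and Nagaraja (2003)]

$$\operatorname{Cov}(U_{(i)},U_{(j)})=\frac{4i(N+1-j)}{(N+1)^2(N+2)},\qquad i\le j.$$

Hence $E\bar V^2$ equals $1/(N+2)$ for odd $N$ and $N/((N+1)(N+2))$ for even $N$. Both values are $1/m+O(m^{-2})$, which proves (ii).

(iii) By Markov's inequality,

$$(1-|v|)/2\le P(|\xi_1|\ge|Q(v)|)\le\epsilon_4|Q(v)|^{-\epsilon_3},$$

so $|Q(v)|\le C(1-v^2)^{-1/\epsilon_3}$. Also $|Q(v)-\tilde Q(v)|\le|Q(v)|1_{\{|v|>\delta\}}$. Once $\kappa\ge4/\epsilon_3$, it follows that

$$E|Q(V)-\tilde Q(V)|^4\le Cc_\kappa(1-\delta^2)^{\kappa-4/\epsilon_3}\le Cm^{-8}.$$

Since $\zeta=N^{-1}\sum_i(Q-\tilde Q)(V_i)+O(m^{-2})$, Minkowski's inequality completes the proof. □

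PROOF OF THEOREM 2. Write $N=2\kappa+1$. Realize $V$ as an odd increasing function of $Z$, and put $\eta=Q(V)$. The variable $R=\{-\log(1-V^2)\}^{1/2}$ has a density on $(0,\infty)$ proportional to

$$e^{-(N+1)x^2/2}\Big(\frac{x^2}{1-e^{-x^2}}\Big)^{1/2}=e^{-Nx^2/2}\Big(\frac{x^2}{e^{x^2}-1}\Big)^{1/2}.$$

The first bracket is increasing in $x$ and the second is decreasing. By monotonicity of the likelihood ratios, $R$ lies stochastically between $|Z|/\sqrt{N+1}$ and $|Z|/\sqrt N$. Since $R$ is an increasing function of $|Z|$, these bounds hold pointwise:

$$\sqrt N\,R\le|Z|\le\sqrt{N+1}\,R.$$

This is a form of the bound of Wallace (1959) for Student's distribution. When $|V|\le1/2$ we have $R=|V|+O(V^2)$, and therefore

$$|\sqrt N\,V-Z|\le C\big(N^{-1/2}+N^{1/2}V^2\big).$$

Finally, $V=2H(\eta)-1=2h(0)\eta+O(\eta^2)$ for $|\eta|<\epsilon_2$, uniformly over $\mathcal H_0$. Choose $\varepsilon<\epsilon_2$ so that $|\eta|\le\varepsilon$ implies $|V|\le1/2$, and substitute. □
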